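# Correlation energy of heavy fermions bound by a single light atom in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional cluster formed by $N$ identical fermions of mass $M$ and one atom of mass $m$, with a zero-range attraction of strength $g$, for large $N$ and $M/m\sim N^3$. We prove that its ground-state energy lies below the Thomas-Fermi value by $(mg^2/\pi^2)[w\ln N+o(\ln N)]$, where $w$ is the probability of finding the light atom inside the heavy cloud. At and beyond the Thomas-Fermi threshold $w=1$ and the remainder is bounded. The Hartree-Fock and Thomas-Fermi energies differ by only $O(mg^2)$, so the logarithm is entirely due to correlations. It follows that the cluster is still bound when the mass ratio exceeds $\pi^2N^3/36$ by a relative amount of order $N^{-1/2}$.

---

A light atom can hold many heavy fermions together against their degeneracy pressure. In a mean-field picture it moves in their average density. In reality it is fast enough to follow their instantaneous positions, and it gains energy from every density fluctuation. The size of this gain determines how accurate the mean-field description is.

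In one dimension the trimer was solved in Ref. [1] and the tetramer was studied in the Born-Oppenheimer approximation in Ref. [2]. That approximation has been justified for three atoms [3]. Tononi, Givois, and Petrov [4] solved the problem numerically for $N\le5$ and developed the Thomas-Fermi (TF) theory for large $N$, in which the light atom binds up to $N_c=(36M/\pi^2m)^{1/3}$ fermions. They found that the Hartree-Fock (HF) energies are close to the TF ones and that both lie above the exact values. They later treated several light atoms in mean field [5], and obtained a perturbative correction in two dimensions [6]. Rigorous results for related models include the semiclassical limit of a trapped attractive gas [7] and the correlation energy of a uniform mean-field Fermi gas [8]. We know of no determination of the leading correction for the one-dimensional cluster.

Here we obtain this correction and prove it. The expected answer follows from second-order perturbation theory in a locally uniform gas, in the spirit of Refs. [6,9]. The structure factor per unit length is $|q|/2\pi$ between the inverse cluster size and the Fermi momentum, whose ratio is of order $N$. This suggests the shift
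$$-g^2\int\frac{dq}{2\pi}\frac{|q|/2\pi}{q^2/2m}\simeq-\frac{mg^2}{\pi^2}\ln N$$
whenever the light atom is inside the cloud. This estimate is only a guide, since the long-wavelength modes are strongly coupled and the cluster is free to move. We do not use it below.

We set $\hbar=1$ and consider
$$H=-\frac{\partial_y^2}{2m}-\sum_{i=1}^N\frac{\partial_{x_i}^2}{2M}+g\sum_{i=1}^N\delta(y-x_i),\qquad g<0,\tag{1}$$
on functions antisymmetric in $X=(x_1,\dots,x_N)$. Let $E(N)$ be the bottom of its spectrum. One always has $E(N)\le E(N-1)$, and the cluster is bound if the inequality is strict.

Our result is the following. Fix $0<\alpha_1<\alpha_2$ and let $M/m\to\infty$. Uniformly for $\alpha_1N_c\le N\le\alpha_2N_c$,
$$E(N)=E_{\rm TF}(N)-\frac{mg^2}{\pi^2}\,(w\ln N+R_N),\tag{2}$$
$$R_N=o(\ln N),\qquad |R_N|\le C+C(1-w)\ln N,\tag{3}$$
$$|E_{\rm HF}(N)-E_{\rm TF}(N)|\le Cmg^2 .\tag{4}$$
The weight $w$ depends only on $N/N_c$ and is given by Eq. (10). For $N\ge N_c$ the TF energy keeps its threshold value and $w=1$, so that
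$$E(N)=-\frac{mg^2}{30}N_c^2-\frac{mg^2}{\pi^2}\ln N_c+O(mg^2).\tag{5}$$
The first term is that of Ref. [4]. Throughout, $C$ and $c$ denote positive constants that may depend on $\alpha_{1,2}$.

We first show that the TF minimizer is unique. We then control the density fluctuations of an arbitrary low-energy state by mapping pieces of the cloud onto a harmonic trap. This leads to Eqs. (23)–(25), from which matching bounds on $E(N)$ follow.

Put $\eta=(m/M)^{1/3}$ and $\nu=\eta N$. We measure lengths in units of $\eta/2m|g|$ and energies in units of $2mg^2/\eta^2$. Then
$$H=T-\partial_y^2-\hat\rho(y),\qquad T=-\eta^3\sum_i\partial_{x_i}^2,\qquad \hat\rho=\eta\sum_i\delta(\cdot-x_i),$$
and the correction in Eq. (2) becomes $-\eta^2w\ln(1/\eta)/2\pi^2$.

We write $\hat\rho[F]=\int\hat\rho F$, and similarly for other densities. The norm $\|\cdot\|_p$ is that of $L^p$, and $W^{k,p}$ consists of functions with $k$ derivatives in $L^p$. With $\langle q\rangle=(1+q^2)^{1/2}$, we also use
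$$\|f\|_{(s)}^2=\int\frac{dq}{2\pi}\langle q\rangle^{2s}|\hat f(q)|^2,\qquad \|f\|_*=\sup_{|J|\le1}\Big|\int_Jf\Big|,$$
where $J$ runs over intervals. A potential $f$ obeys $|\int f|\psi|^2|\le C\|f\|_*\|\psi\|_{(1)}^2$.

Two standard facts [10] are used repeatedly. One is the Lieb-Thirring inequality $\langle T\rangle\ge c\|\langle\hat\rho\rangle\|_3^3$. The other is the localization identity $f\mathsf h f=\frac12(f^2\mathsf h+\mathsf hf^2)+f'^2$ for $\mathsf h=-\partial^2+V$.

Let $\varepsilon(\rho)$ be the ground-state energy of $-\partial^2-\rho$. The TF energy is
$$e(\nu)=\inf\Big\{\varepsilon(\rho)+\frac{\pi^2}{3}\int\rho^3:\ \rho\ge0,\ \int\rho\le\nu\Big\}.\tag{6}$$
It is negative and continuous in $\nu$. For a given normalized light orbital $\psi$, the best density is $\rho_\psi=(\psi^2+\mu_\psi)_+^{1/2}/\pi$, where $\mu_\psi$ is the maximizer in
$$\mathcal E(\psi)=\int\psi'^2+\max_{\mu\le0}\Big[\mu\nu-\frac2{3\pi}\int(\psi^2+\mu)_+^{3/2}\Big].\tag{7}$$
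Thus $e=\inf\mathcal E$. We denote by $w_\psi$ the integral of $\psi^2$ over the region $\rho_\psi>0$.

Minimizing sequences of Eq. (6) are compact in $L^3$ up to translations. Indeed, localizing the light atom on a scale $L$ gives $\varepsilon(\rho)\ge\varepsilon(\rho1_{|x-a|<L})-C/L^2$ for some $a$. Hence the integral of $\rho^3$ outside this window is at most $C/L^2+o(1)$. Since $e<0$, $\|\rho\|_3$ stays away from zero and the windows for different large $L$ overlap. After translation, $\varepsilon$ therefore converges along a weakly convergent subsequence. The limit is a minimizer, the $L^3$ norms converge, and the convergence is strong.

The orbital $\phi>0$ of a minimizer solves $\phi''=(\kappa^2-\rho_\phi)\phi$, with the first integral [4]
$$\phi'^2=\kappa^2\phi^2-\frac2{3\pi}(\phi^2+\mu)_+^{3/2},\qquad\mu=\mu_\phi .$$
It is thus symmetric about its single maximum, which we place at the origin. Introduce
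$$u=-\phi'/\phi,\qquad v=u/\kappa,\qquad s=|\mu|/\phi^2,\qquad b=2\sqrt{|\mu|}/3\pi\kappa^2 .$$
Inside the cloud these equations become
$$b(1-s)^{3/2}=(1-v^2)\sqrt s,\qquad u'=\rho_\phi(1+2s)/3 .\tag{8}$$
We use $v$ as the integration variable and add the weight $1-w=|\mu|/\kappa$ of the exponential tails. This gives
$$\int\rho_\phi=6\kappa\int_0^1\frac{dv}{1+2s},\qquad \kappa^{-3}=9\pi^2\Big(I+\frac{b^2}4\Big),\tag{9}$$
$$w=\frac{I}{I+b^2/4},\qquad I=\int_0^1\frac{(1-v^2)\,dv}{(1+2s)(1-s)^2}.\tag{10}$$

At fixed $v$, $s$ increases with $b$, while $(1+2s)(1-s)^2$ decreases with $s$. Therefore $\int\rho_\phi$ decreases strictly with $b$, starting from $\nu_c=(36/\pi^2)^{1/3}$ at $b=0$. The minimizer is consequently unique and continuous in $\nu$. It has $b=0$ for $\nu\ge\nu_c$, and $e'(\nu)=\mu$ by Eq. (7). In the notation of Ref. [4], $w=1-(1-\lambda)/[\lambda^{3/4}I_l(\lambda)]$.

Equation (8) also gives $s\le b^2/(1-v^2)^2$, and $1-s\ge c[(1-v^2)/b]^{2/3}$ wherever $1-v^2<2b$. Splitting the integrals at $1-v^2=2b$ yields $\nu_c-\nu\le Cb$. Hence, for $\nu\le\nu_c$,
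$$|\mu|\ge c(\nu_c-\nu)^2.\tag{11}$$

We now turn to our reference system, free fermions in a harmonic trap. Let
$$A=-\epsilon^2\partial_\zeta^2+\zeta^2-1,\qquad\epsilon=1/2n .$$
Its eigenvalues are $2\epsilon(k-n+\frac12)$ with $k\ge0$, and we call $P$ the projector on the $n$ negative levels. The densities $\varrho=\epsilon P(\zeta,\zeta)$ and $t=-\epsilon(AP)(\zeta,\zeta)$ have the TF values $\varrho_0=(1-\zeta^2)_+^{1/2}/\pi$ and $t_0=2(1-\zeta^2)_+^{3/2}/3\pi$. Götze and Tikhomirov [11] proved that
$$\Big|\int_{-\infty}^\zeta(\varrho-\varrho_0)\Big|\le C\epsilon,\qquad \frac{\epsilon^2}4\varrho'''+(1-\zeta^2)\varrho'+\zeta\varrho=0 .\tag{12}$$

Moreover $t'=-2\zeta\varrho$, just as $t_0'=-2\zeta\varrho_0$. To see this, note that the standard Hermite functions obey $\partial_x\sum_{l<k}\varphi_l^2=-\sqrt{2k}\,\varphi_k\varphi_{k-1}$. Their recurrence relation then gives $2x\varphi_k^2=-\partial_x(\sum_{l<k}+\sum_{l\le k})\varphi_l^2$, which we sum over $k<n$.

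These relations imply, for $F$ supported in $[-2,2]$,
$$\Big|\int F\,(t-t_0)\Big|\le C\epsilon^2\|F\|_{W^{2,3/2}} .\tag{13}$$
The integral equals $\int\Gamma(\varrho-\varrho_0)$, where $\Gamma=2\zeta\int_0^\zeta F$ up to a constant that we fix by $\int\Gamma\varrho_0=0$. Following Refs. [11,12], we solve $3\zeta G-(1-\zeta^2)G'=\Gamma$. For $\zeta>-1$ the solution is
$$G=(1+\zeta)^{-3/2}\int_0^1\sqrt{s(1+z)}\,\Gamma(z)\,ds,\qquad z=1+s(\zeta-1),$$
and it matches the mirror formula for $\zeta<1$. Minkowski's inequality and the linearity of $\Gamma$ outside $[-2,2]$ give $\|G'''\|_{3/2}\le C\|F\|_{W^{2,3/2}}$. By Eq. (12) the integral is $\frac{\epsilon^2}4\int\varrho\,G'''$. Since $\|\varrho\|_3\le C$, Eq. (13) follows.

Next consider an arbitrary state in the Fock space of the trap. Let $\alpha_k$ annihilate a particle for $k\ge n$ and a hole for $k<n$. Put
$$\omega_k=|k-n+\tfrac12|,\qquad K=\sum_k\omega_k\alpha_k^\dagger\alpha_k,\qquad\mathcal N=\sum_k\alpha_k^\dagger\alpha_k .$$
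The Pauli principle gives $\mathcal N^2\le4K$.

For a complex Lipschitz function $F$, define $Z=\sum_iF(\zeta_i)-\operatorname{tr}FP$ and
$$S(F)=\sum_{l<n\le k}|F_{kl}|^2,\qquad \|F\|_{\rm L}=\|F\|_\infty+\|F'\|_\infty,\qquad R(F)^2=\|F\|_\infty^{3/2}\|F\|_{\rm L}^{1/2}.$$
The terms of $S$ with $k-l\le L$ add up to at most $L\|F\|_\infty^2$. The $f$-sum rule gives $\sum(k-l)|F_{kl}|^2\le\|F'\|_\infty^2/4$. Optimizing over $L$, first for $S$ and then for the second sum below, we get
$$S(F)\le C\|F\|_\infty\|F\|_{\rm L},\qquad\sum_{l<n\le k}\frac{|F_{kl}|^2}{k-l}\le CR^2 .\tag{14}$$

The operator $Z$ consists of pair creation $\mathcal B^\dagger=\sum F_{kl}\alpha_k^\dagger\alpha_l^\dagger$, a similar pair annihilation, and a scattering term. Acting on $\Psi$, the scattering term has norm at most $\|F\|_\infty\|\mathcal N\Psi\|$.

We bound pair annihilation as in Ref. [8]. The part of $\mathcal B$ with $\omega_k\ge\omega_l$ gives at most
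$$\sum_k\Big(\sum_l|F_{kl}|^2\Big)^{1/2}\|\alpha_k\Psi\|\le CR\langle K\rangle^{1/2},$$
by the Cauchy-Schwarz inequality and Eq. (14). The other part is symmetric. Finally, $[\mathcal B,\mathcal B^\dagger]=S+O(\|F\|_\infty^2\mathcal N)$. Therefore
$$|\langle Z\rangle|+\big|\langle Z^\dagger Z\rangle^{1/2}-S^{1/2}\big|\le CR\,(1+\langle K\rangle)^{1/2}.\tag{15}$$

We also need the Fermi-sea variance of the number of particles to the right of $z$, which is $\mathcal V_n(z)=\iint_{\zeta<z<\zeta'}P(\zeta,\zeta')^2$. Uniformly on compact subsets of $(-1,1)$ one has [13]
$$P(\zeta,\zeta')=\frac{\sin(\pi\epsilon^{-1}\int_{\zeta'}^\zeta\varrho_0)}{\pi(\zeta-\zeta')}+O(1).$$
Distant pairs contribute $O(1)$, because $\iint(\zeta-\zeta')^2P^2=1/2$. Integration then gives
$$\mathcal V_n(z)=\frac{\ln n}{2\pi^2}+O(1),\qquad|z|\le\tfrac12 .\tag{16}$$

For $0\le z<1$, Gustavsson [14] proved that $\mathcal V_n=(1+o(1))\ln[n(1-z)^{3/2}]/2\pi^2$ whenever $n(1-z)^{3/2}\to\infty$. In the remaining region we bound $\mathcal V_n$ by the mean number, which is at most $C+Cn(1-z)_+^{3/2}$ by Eq. (12). Dominated convergence gives
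$$\int_{-2}^2\Big|\mathcal V_n-\frac{\ln n}{2\pi^2}1_{|z|<1}\Big|\,dz=o(\ln n).\tag{17}$$

We now transfer these estimates to the cluster. Let $\psi>0$ be the normalized ground state of $-\partial^2-r$, with energy $-\kappa_\psi^2$, where $\|r-\rho_\phi\|_*$ is below a small constant. Then
$$|\kappa_\psi-\kappa|+\|\psi-\phi\|_{(1)}+\|\psi'/\psi-\phi'/\phi\|_\infty\le C\|r-\rho_\phi\|_* .\tag{18}$$
The first two bounds follow from perturbation theory for an isolated eigenvalue. For the third, $D=\phi'/\phi-\psi'/\psi$ is the small solution of the contraction equation
$$D(x)=-\phi(x)^{-2}\int_x^\infty\phi^2\,(r-\rho_\phi+\kappa^2-\kappa_\psi^2+D^2),\qquad x\ge0,$$
and similarly for $x\le0$. In particular $\psi\le Ce^{-c|x|}$.

We assume in addition that $\|r\|_\infty+\|r'\|_{3/2}\le C_d$. Here $d$ is a small length chosen later. Only constants marked $C_d$ depend on it.

For $\mu\le0$ close to $\mu_\phi$, set $U=\psi^2+\mu$ and $h=-\eta^2\partial^2-\psi^2$. For any state with at most $N$ heavy atoms, define the excess energy
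$$\Delta=\Big\langle\eta\sum_i(h_i-\mu)\Big\rangle+\frac2{3\pi}\int U_+^{3/2}.\tag{19}$$
By Eq. (18), $U$ is positive either on the whole line or between two simple turning points $x_\pm$.

Tile the line by intervals of lengths between $\ell$ and $2\ell$, where $\ell$ is a small constant and $x_\pm$ are midpoints. To interval $j$ attach smooth functions $\vartheta_j,p_j,\chi_j$ with values in $[0,1]$, supported within $0.1\ell$, $0.3\ell$, and $0.4\ell$ of it, respectively. We require that:

- $\sum\vartheta_j^2=\sum\chi_j^2=1$;
- $p_j=1$ within $0.2\ell$ of the interval, and $\bar p_j=(1-p_j^2)^{1/2}$ is smooth;
- $\chi_j\ge c$ on the support of $p_j$.

We call the support of $\chi_j$ a cell and let $\psi_j$ be the maximum of $\psi$ on it. A cell is *remote* if $\psi_j<\eta$. Otherwise it is *forbidden* if $U<0$ on it, in which case $U\le-c\psi_j^2$. All other cells are *allowed*. Localizing with the $\chi_j$ changes $\Delta$ by $O(\eta^2)$.

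In an allowed cell we take $n=\lceil\psi_j/\eta\rceil$ and make the Liouville-Langer change of variable [15]
$$\zeta'^2(1-\zeta^2)=(\epsilon/\eta)^2\,U .$$
If the cell contains $x_\pm$, we set $\zeta(x_\pm)=\pm1$. Otherwise we start from $\zeta=0$, and $|\zeta|\le\frac12$ throughout the cell for small $\ell$. In both cases
$$c\le\zeta'\le C,\qquad\|\zeta'\|_{W^{2,3/2}}\le C_d .$$

Only the turning point needs comment. Near $x_+$, $\zeta$ is an analytic function of $\xi=(\int_x^{x_+}\sqrt U)^{2/3}$, continued across $x_+$. One has $\xi'=-\frac23\tilde U^{1/2}k^{-1/3}$, where
$$\tilde U(x)=-\int_0^1U'(x_s)\,ds,\qquad k(x)=\int_0^1\sqrt{s\,\tilde U(x_s)}\,ds,\qquad x_s=x_++s(x-x_+).$$
These averages preserve $W^{2,3/2}$, and $\tilde U$ is comparable to $\psi_j^2$.

Under the unitary map associated with $x\mapsto\zeta$,
$$\chi_j(h-\mu)\chi_j=(\eta/\epsilon)^2\,aAa-\eta^2\mathcal S\chi_j^2,\qquad a=\chi_j\zeta',\tag{20}$$
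where $\mathcal S=\zeta'^{1/2}(\zeta'^{-1/2})''$. The function $\mathcal S$ is bounded by $C_d$, except in the two turning cells, where its $L^{3/2}$ norm is.

Let $\gamma$ be the transported one-body density matrix of our state. Split $a^2=c^2p_j^2+\tilde a^2$, with $c$ small enough that $\tilde a$ is Lipschitz. The localization identity gives $aAa=c^2p_jAp_j+\tilde aA\tilde a+O(C_d\epsilon^2)$. Since $0\le\gamma\le1$,
$$\operatorname{tr}\tilde aA\tilde a\gamma\ge-\epsilon^{-1}\int\tilde a^2t .$$

For the $p_j$ term we fill the rest of the trap with a Fermi sea, using the doubling construction of Fock-space localization [16]. Let $\mathsf c$ be the transported heavy-atom field, and $\mathsf c_0$ an independent field in the Fermi sea of $A$. Then $p_j\mathsf c+\bar p_j\mathsf c_0$ is a canonical fermion field. It defines a state of the trap with density matrix $p_j\gamma p_j+\bar p_jP\bar p_j$, which coincides with our state where $p_j=1$. Its excitation energy is
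$$2\epsilon\langle K\rangle_j=\operatorname{tr}p_jAp_j\gamma+\epsilon^{-1}\int p_j^2t+\epsilon\int\bar p_j'^{\,2}\varrho .$$

We add the two contributions and apply Eq. (13) to $F=a^2$. The main term is
$$(\eta/\epsilon)^3\int a^2t_0\,d\zeta=\frac2{3\pi}\int\chi_j^2U_+^{3/2}dx,$$
which cancels the corresponding part of Eq. (19). The errors are $C_d\eta^2\psi_j$, plus $C_d\eta^2$ times the integral of $(1+|\mathcal S|)\langle\hat\rho\rangle$ over the cell. Remote cells contribute at least $-C\eta^2$ in total.

Define $\Delta_j=\eta^2\psi_j\langle K\rangle_j$ in allowed cells and $\Delta_j=\psi_j^2\langle\hat\rho[p_j^2]\rangle$ in forbidden cells. We sum over cells and use $\|\langle\hat\rho\rangle\|_3^3\le C\langle T\rangle\le C(1+\Delta_+)$. For small $\eta$ this gives
$$\Delta\ge-C_d\eta^2,\qquad\sum_j\Delta_j\le C\Delta_++C_d\eta^2 .\tag{21}$$

Conversely, $\sum_j\chi_jP_j\chi_j$ is an admissible density matrix, where the sum runs over allowed cells and each projector is transported back. Inserting it into Eq. (20) and using Eq. (13), we obtain
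$$\eta\operatorname{tr}(h-\mu)_-\ge\frac2{3\pi}\int U_+^{3/2}-C_d\eta^2 ,\tag{22}$$
where the trace is the sum of the moduli of the negative eigenvalues.

We can now estimate the fluctuation $\sigma=\hat\rho-\rho_\psi$, taking $\mu=\mu_\psi$. Let $B_k(x)=B(x/d-k)$ be a smooth partition of unity, with $B\ge0$ supported in $[-1,1]$ and $d<\ell/20$. It defines the symmetric coarse-graining operator $\Pi f=d^{-1}\sum_kB_k\int B_kf$. With $\mathcal R=Cd^{1/4}\Delta_++C_d\eta^2$, we claim that
$$\langle\|\psi(1-\Pi)\sigma\|_{(-1)}^2\rangle\le\eta^2\Lambda_\psi+\mathcal R,\tag{23}$$
$$\langle\|\psi(1-\Pi)\sigma\|_{(-5/4)}^2\rangle+\|\psi(1-\Pi)\langle\sigma\rangle\|_{(-1)}^2\le\mathcal R,\tag{24}$$
$$\big|\langle\|\psi\sigma\|_{(-1)}^2\rangle-\eta^2\Lambda_\psi\big|+\langle\|\psi\sigma\|_{(-5/4)}^2\rangle\le C\Delta_++C_d\eta^2,\tag{25}$$
where
$$\Lambda_\psi=\frac{\ln(1/\eta)}{2\pi^2}\big[w_\psi+o(1)(1-w_\psi)\big].\tag{26}$$

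It suffices to work cell by cell. Indeed, $\|f\|_{(-5/4)}^2\le C\sum_j\|\vartheta_jf\|_{(-5/4)}^2$ by duality. Commuting $\vartheta_j$ twice with $(1-\partial^2)^{-1}$ gives
$$\|f\|_{(-1)}^2=\sum_j\|\vartheta_jf\|_{(-1)}^2+O(\|f\|_{(-2)}^2).$$

The Fourier components in cell $j$ are $\sigma[(1-\Pi)F_q]$, with $F_q=\vartheta_j\psi e^{iqx}$. The test function $(1-\Pi)F_q$ is supported where $p_j=1$ and satisfies
$$\|(1-\Pi)F_q\|_\infty\le C\psi_j\theta_q,\qquad\|(1-\Pi)F_q\|_{\rm L}\le C\psi_j\langle q\rangle,\qquad\theta_q=\min(1,d\langle q\rangle).$$
Without $\Pi$ the same bounds hold with $\theta_q=1$.

Remote cells contribute $O(\eta^2)$ in total. In a forbidden cell $\rho_\psi=0$ and $|\sigma[F]|^2\le\nu\|F\|_\infty^2\hat\rho[p_j^2]$, whose mean is at most $C\theta_q^2\Delta_j$.

In an allowed cell, $\sigma[F]$ is distributed as $\eta Z+\mathfrak m[F]$, with $\mathfrak m=(\eta/\epsilon)(\varrho-\varrho_0)\zeta'$. By Eq. (12), $\mathfrak m$ has a primitive bounded by $C\eta$, so it contributes at most $C_d\eta^2\psi_j^2$ to the squared norms. Equations (14) and (15) show that
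$$\big|\langle|\sigma[F]|^2\rangle-\eta^2S(F)\big|\le C\theta_q^{3/4}\langle q\rangle^{3/4}(\Delta_j+\eta^2\psi_j^2)+2|\mathfrak m[F]|^2$$
for our test functions. The same right-hand side, multiplied by a constant, bounds $|\langle\sigma[F]\rangle|^2$. Since $\int\theta_q^{3/4}\langle q\rangle^{-5/4}dq\le Cd^{1/4}$, Eq. (21) turns all these errors into $\mathcal R$.

It remains to integrate $S$. As $S\le C\psi_j^2\langle q\rangle$, its contribution to the $(-5/4)$ norm is $O(\psi_j^2)$. As $S(\Pi F_q)\le C_d\psi_j^2$, removing $\Pi$ changes $S$ by at most $C_d\psi_j^2\langle q\rangle^{1/2}$, which is integrable against $\langle q\rangle^{-2}$.

For the main term we use $S(F)=\frac12\iint|F(\zeta)-F(\zeta')|^2P^2$ and, with $f=\vartheta_j\psi$,
$$\begin{aligned}\int\frac{dq}{2\pi}\frac{|F_q(x)-F_q(x')|^2}{1+q^2}&=\frac{f(x)^2+f(x')^2}2-f(x)f(x')e^{-|x-x'|}\\&=\Big|\int_x^{x'}f^2\Big|+O(\psi_j^2|x-x'|^2).\end{aligned}$$
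Extending $\zeta(x)$ linearly outside the cell, we find
$$\int\frac{dq}{2\pi}\frac{S(F_q)}{1+q^2}=\int\vartheta_j^2\psi^2\,\mathcal V_n(\zeta(x))\,dx+O(\psi_j^2).$$

We insert Eq. (16) for interior cells and Eq. (17) for turning cells. We have $\ln n=\ln(1/\eta)+\ln\psi_j+O(1)$ and $\sum_j\psi_j^2|\ln\psi_j|\le C$. In a turning cell $\psi_j^2\le C(1-w_\psi)$. Summing over $j$ gives Eq. (26) and completes the proof of Eqs. (23)–(25).

We now derive the upper bound on $E(N)$, taking $\psi=\phi$. Let $D(X)$ be the Slater determinant of the $N$ lowest bound states of $h$, and let $\mu'$ be the highest occupied level. If there are fewer than $N$ bound states, we occupy all of them, set $\mu'=0$, and send the other atoms to infinity. Weyl's law gives $\mu'\to\mu_\phi$.

The product state $\phi D$ has energy
$$E_0=\int\phi'^2+\mu'\nu-\eta\operatorname{tr}(h-\mu')_-\le e(\nu)+C\eta^2,\tag{27}$$
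by Eqs. (22) and (7). Since $\mu_\phi\le0$, it follows that $\Delta\le C\eta^2$ in the state $D$.

Our trial state is
$$\Psi=D(X)\,[\phi(y)+f_X(y)],\qquad f_X=(1-\partial^2)^{-1}(\phi\sigma).$$
The eigenvalue equations for $D$ and $\phi$ give exactly
$$\begin{aligned}\langle\Psi|H-E_0|\Psi\rangle=\Big\langle&\eta^3\sum_i\|\partial_{x_i}f_X\|_2^2+\int(f_X'^2+\kappa^2f_X^2)-\hat\rho[f_X^2]\\&-2\sigma[\phi f_X]+\sigma[\phi^2]\int(2\phi f_X+f_X^2)\Big\rangle_D .\end{aligned}$$
The first term is $O(\eta^4)$ and the third is nonpositive. Also $\sigma[\phi f_X]=\|f_X\|_{(1)}^2=\|\phi\sigma\|_{(-1)}^2$ and $|\sigma[\phi^2]|\le C\min(1,\|f_X\|_2)$. The right-hand side is therefore at most
$$-\langle\|\phi\sigma\|_{(-1)}^2\rangle+C\langle\|\phi\sigma\|_{(-2)}^2\rangle+C\eta^4 .$$
Equation (25) evaluates this expression and shows that $\|\Psi\|^2=1+O(\eta)$. Hence
$$E(N)\le e(\nu)-\eta^2\Lambda_\phi+C\eta^2 .\tag{28}$$

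For the lower bound we start from $H\ge T+\varepsilon(\hat\rho)$ and first exclude configurations far from the TF profile. Divide the line into boxes of length $\sqrt\eta$. Let $\tilde\rho$ be $\hat\rho$ averaged over each box, after one atom has been removed from every occupied box. Neumann bracketing gives $T\ge\frac{\pi^2}3\int\tilde\rho^3$, so that
$$H\ge W(X)=\varepsilon(\hat\rho)+\frac{\pi^2}3\int\tilde\rho^3 .$$
If $W\le0$, then $\|\tilde\rho\|_3\le C$ and $\|\hat\rho-\tilde\rho\|_*\le C\eta^{1/3}$. By the compactness and uniqueness shown above, there is thus a gap $c_d>0$ with the following property. For small $\eta$, $W\le e+c_d$ implies $\|\hat\rho-\rho_\phi\|_*\le d$ for some translate of $\phi$.

We next fix the coarse-grained density by localization, much as the phonon field is fixed in the theory of the strongly coupled polaron [17]. Take a smooth function $\omega$ supported in $(-1,1)$ with $\sum_{l\in\mathbb Z}\omega(\cdot-l)^2=1$. For finitely supported integer sequences $\mathbf l$, put
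$$J_{\mathbf l}(X)=\prod_k\omega\Big(\sum_iB_k(x_i)-l_k\Big).$$
These functions are symmetric and obey $\sum J_{\mathbf l}^2=1$ and $\sum|\nabla J_{\mathbf l}|^2\le CN/d^2$. At a cost $C_d\eta^2$, we may therefore assume that the state is supported on a single $J_{\mathbf l}$.

If $W>e+c_d$ on this support, nothing more is needed. Otherwise it contains a configuration whose density $\hat\rho_0$ is within $d$ of $\rho_\phi$. For every configuration in the support,
$$\|\Pi(\hat\rho-\hat\rho_0)\|_\infty\le2\eta/d,\qquad\|\hat\rho-\rho_\phi\|_*\le Cd .\tag{29}$$
The second bound uses $\|\Pi f\|_*\le C\|f\|_*$, together with $\|(1-\Pi)\rho\|_*\le C\max_k\rho[B_k]$ for positive $\rho$.

We choose $\psi$ self-consistently as the ground state of $-\partial^2-r$ with
$$r=\Pi\hat\rho_0+(1-\Pi)\rho_\psi .\tag{30}$$
To see that this is possible, replace $\rho_\psi$ on the right by any $\rho$ with $0\le\rho\le Ce^{-c|x|}$. Then $\|r-\rho_\phi\|_*\le Cd$. By Eq. (18), the map $\rho\mapsto\rho_\psi$ sends this convex subset of $L^1$ continuously into itself, with equicontinuous image. Schauder's theorem provides a fixed point. Since $\rho_\psi'$ has only inverse square-root singularities, $\|r\|_\infty+\|r'\|_{3/2}\le C_d$, as required.

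Put
$$\tau=\hat\rho-r=(1-\Pi)\sigma+\Pi(\hat\rho-\hat\rho_0).$$
We claim that, configuration by configuration,
$$\varepsilon(\hat\rho)\ge\int\psi'^2-\hat\rho[\psi^2]-\|\psi\tau\|_{(-1)}^2-C\|\psi\tau\|_{(-5/4)}^2 .\tag{31}$$
Write a normalized light orbital as $\beta\psi+f$ with $f\perp\psi$. Its energy exceeds $\int\psi'^2-\hat\rho[\psi^2]$ by $Q(f)-2\operatorname{Re}\bar\beta\,\tau[\psi f]$, where
$$Q(f)=\int|f'|^2-\hat\rho[|f|^2]+(\kappa_\psi^2+\tau[\psi^2])\|f\|_2^2+\Big|\int\psi f\Big|^2 .$$
The last term vanishes on our $f$. It is added so that $Q\ge c\|\cdot\|_{(1)}^2$ for all functions, which follows from Eqs. (18) and (29) and the spectral gap of $-\partial^2-\rho_\phi$.

Write $Q=\|\cdot\|_{(1)}^2+V$. Because $\|f\|_\infty\le C\|f\|_{(3/4)}$, we have $|V(f_1,f_2)|\le C\|f_1\|_{(3/4)}\|f_2\|_{(3/4)}$. With $f_0=\beta(1-\partial^2)^{-1}(\psi\tau)$, the excess equals
$$Q(f-f_0)+2\operatorname{Re}V(f_0,f-f_0)+V(f_0,f_0)-\|f_0\|_{(1)}^2 .$$
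This is at least $-\|f_0\|_{(1)}^2-C\|f_0\|_{(3/4)}^2$, which proves Eq. (31).

By Eqs. (7) and (19),
$$\int\psi'^2+\langle T-\hat\rho[\psi^2]\rangle=\mathcal E(\psi)+\Delta\ge e(\nu)+\Delta .$$
The part $\Pi(\hat\rho-\hat\rho_0)$ of $\tau$ is small in $L^\infty$ by Eq. (29). It changes the norms in Eq. (31) by at most $C\|\psi(1-\Pi)\sigma\|_{(-5/4)}^2+C_d\eta^2$. Equations (23) and (24) then give
$$\langle H\rangle\ge e(\nu)-\eta^2\Lambda_\psi+\Delta-Cd^{1/4}\Delta_+-C_d\eta^2 .$$
The constant $C$ does not depend on $d$. For small $d$, Eq. (21) therefore leaves
$$\langle H\rangle\ge e(\nu)-\eta^2\Lambda_\psi-C_d\eta^2 .\tag{32}$$

Keeping $d$ fixed and using $\Lambda_\psi\le\ln(1/\eta)/2\pi^2$, we obtain
$$E(N)\ge e(\nu)-\frac{\eta^2}{2\pi^2}\ln\frac1\eta-C\eta^2 .\tag{33}$$
Alternatively, we let $d\to0$ after $\eta\to0$. Then $\psi\to\phi$ by Eq. (18), so $\mu_\psi\to\mu_\phi$ and $w_\psi\to w$. Together with Eq. (28), these two bounds prove Eqs. (2) and (3).

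The HF statement follows from the same steps. Equation (27) is the upper bound. For the lower bound, a product state has energy at least $\langle T\rangle+\varepsilon(\langle\hat\rho\rangle)$. Jensen's inequality applied to the Neumann bound shows that $\langle\hat\rho\rangle$ is within $d$ of a translate of $\rho_\phi$ when the energy is low. We use $\langle\hat\rho\rangle$ in place of both $\hat\rho_0$ and $\hat\rho$ in Eqs. (30) and (31). Now $\tau=(1-\Pi)\langle\sigma\rangle$, which Eq. (24) bounds without a logarithm. This proves Eq. (4).

Finally, we apply these results to binding. For $N<N_c$ we use Eq. (33) for $N-1$ atoms and Eq. (28) for $N$ atoms. Since $e'=\mu$ and $1-w=|\mu|/\kappa$,
$$E(N-1)-E(N)\ge c\eta|\mu|-C\eta^2|\mu|\ln(1/\eta)-C\eta^2 .$$
By Eq. (11), every cluster with $\alpha_1N_c\le N\le N_c-C\sqrt{N_c}$ is therefore bound. In terms of the mass ratio, the upper limit on $N$ reads
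$$\frac Mm\ge\frac{\pi^2}{36}N^3\big(1+CN^{-1/2}\big).$$
Comparing instead with $\lceil N_c\rceil$ atoms gives
$$E(N)-E(\lceil N_c\rceil)\ge c\eta^3(N_c-N)^3-C\eta^2 .$$
Hence some cluster with at least $N_c-CN_c^{1/3}$ fermions is bound. In the other direction, Eq. (5) shows that all atoms beyond $N_c$, up to any fixed multiple of $N_c$, together lower the energy by only $O(mg^2)$.

In conclusion, we have proved that the leading correction to the TF energy of the one-dimensional $N+1$ cluster is $-(mg^2/\pi^2)w\ln N$, of relative order $\ln N/N^2$. There is no term of relative order $1/N$, because Fermi statistics suppresses long-wavelength density fluctuations. The logarithm is absent from HF theory. This settles, at large $N$, the question raised in Ref. [4] of which approximation limits the TF result: it is the neglect of heavy-light correlations, and not the local-density treatment of the kinetic energy.

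We have not determined the term of order $mg^2$, which can compete with the logarithm for the small clusters computed in Ref. [4]. Nor have we excluded weakly bound clusters with $N>N_c$, so the exact location of the threshold remains open.

---

[1] O. I. Kartavtsev, A. V. Malykh, and S. A. Sofianos, J. Exp. Theor. Phys. **108**, 365 (2009).

[2] N. P. Mehta, Phys. Rev. A **89**, 052706 (2014).

[3] C. Cacciapuoti, A. Posilicano, and H. Saberbaghi, arXiv:2506.21457.

[4] A. Tononi, J. Givois, and D. S. Petrov, Phys. Rev. A **106**, L011302 (2022); arXiv:2205.01018.

[5] J. Givois, A. Tononi, and D. S. Petrov, arXiv:2207.04742.

[6] J. Givois, A. Tononi, and D. S. Petrov, arXiv:2310.11330.

[7] T. Gamet, arXiv:2602.21640.

[8] C. Hainzl, M. Porta, and F. Rexze, Commun. Math. Phys. **374**, 485 (2020). See also N. Benedikter, P. T. Nam, M. Porta, B. Schlein, and R. Seiringer, Invent. Math. **225**, 885 (2021).

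[9] For an impurity of unequal mass in a uniform one-dimensional Fermi gas, see S. Giraud and R. Combescot, Phys. Rev. A **79**, 043615 (2009).

[10] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010); H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[11] F. Götze and A. Tikhomirov, Cent. Eur. J. Math. **3**, 666 (2005). The particle positions in the Fermi sea of $A$ are distributed as the eigenvalues of the Gaussian unitary ensemble, which is the setting of Refs. [11–14].

[12] U. Haagerup and S. Thorbjørnsen, arXiv:1004.3479.

[13] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, and X. Zhou, Commun. Pure Appl. Math. **52**, 1335 (1999); G. Lambert, arXiv:1510.03641.

[14] J. Gustavsson, Ann. Inst. H. Poincaré Probab. Statist. **41**, 151 (2005), Lemma 2.3; arXiv:math/0401076.

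[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[16] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999).

[17] E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).
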